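# A short proof of homotopical rigidity for rational polygonal billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobok and Troubetzkoy proved that a rational polygon is determined by the homotopy classes of its periodic billiard orbits. It is determined up to similarity, or up to a stretch if it is right-angled. We give a short proof that uses only density of periodic orbits and minimality of directional flows. The affine map between the two tables is obtained as an explicit average.

## 1. Introduction

Polygons are compact and simply connected, not necessarily convex, with angles in $(0,2\pi)\setminus\{\pi\}$. A polygon is *rational* if its angles lie in $\pi\mathbb Q$. Let $P$ and $Q$ be $k$-gons with vertices $p_i$ and $q_i$, numbered counterclockwise modulo $k$. Side $i$ joins vertex $i$ to vertex $i+1$.

Doubling $P$ along its boundary and deleting the vertices gives a punctured flat sphere whose geodesics are the billiard trajectories. Let $D(P)$ be the set of free homotopy classes that contain a closed geodesic. The labels identify the punctured spheres of $P$ and $Q$, so $D(P)$ and $D(Q)$ can be compared.

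**Theorem.** *Let $P$ be rational and suppose $D(P)\subseteq D(Q)$. Then $Q$ is rational, and an affine map takes $P$ onto $Q$ and each $p_i$ to $q_i$. This map is a similarity unless every angle of $P$ is $\pi/2$ or $3\pi/2$. In that case it is a stretch along the two side directions followed by a similarity.*

### Previous proofs

With the hypothesis $D(P)=D(Q)$, this is the main theorem of Bobok and Troubetzkoy [4, Corollary 5.4]. Their proof constructs a map between the two phase spaces and analyses its fibres. It uses the coding theorem of Galperin, Krüger and Troubetzkoy [9] and the unique ergodicity theorem of Kerckhoff, Masur and Smillie [10]. It concludes by applying the rigidity theorems of two earlier papers [2, 3].

Duchin, Erlandsson, Leininger and Sadanand [7] later showed that the set of all bounce sequences determines any polygon, rational or not, up to the same ambiguity. This gives a second proof. It uses Liouville currents, a flat strip theorem, and the rigidity of cylinder sets proved by Duchin, Leininger and Rafi [8]. Calderon, Coles, Davis, Lanier and Oliveira [6] recover the angles directly from the bounce sequences, but not the side lengths.

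### What is new

The contribution is the proof, which uses none of those results and needs only the inclusion $D(P)\subseteq D(Q)$. Each infinite bounce sequence of $P$ determines a direction in $Q$, and the argument then has three steps.

1. Walking around a vertex shows that $Q$ is rational.
2. Averaging over the unfolded surface shows that directions in $P$ and $Q$ correspond under a linear map $A$. Invariance of area takes the place of unique ergodicity.
3. Counting how a line enters and leaves $P$ shows that a multiple of $A$ takes $P$ to a translate of $Q$.

We quote two standard facts, both also used in [4].

**(Per)** In a rational polygon, periodic points are dense in the phase space of the billiard flow [5].

**(Min)** On a compact connected translation surface glued from polygons, call a direction *regular* if no segment in that direction joins a vertex to a vertex. Sides count as such segments. All but countably many directions are regular. In a regular direction, every forward trajectory that misses the vertices is dense [13, 11].

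Several ingredients have precedents. Lemmas 1 and 2 are standard in substance; compare [4, 6]. The walk in Lemma 3 is an elementary form of the chains of Bankovic and Leininger [1], which are used in [7]. The average in Lemma 4 is an instance of Schwartzman's asymptotic cycle [12]. Comparing two flat structures triangle by triangle is also done in [7, 8].

Sections 2–5 contain the whole proof. The appendix is not needed for the Theorem. It treats the single-orbit statements in [4, Theorem 5.3].

**Notation.** Let $r_i$ and $s_i$ be the linear reflections with axes parallel to side $i$ of $P$ and of $Q$, respectively. Let $S_i$ be the affine reflection in side $i$ of $Q$. We assume $0\in Q$. Directions are unit vectors, and constants in $O(\cdot)$ depend only on $P$ and $Q$. A *chord* is a segment through the interior of a polygon that joins two boundary points other than vertices.

## 2. Words and their directions

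Let $L(P)$ be the set of finite words that list the sides hit consecutively by some trajectory in $P$. It is closed under reversal and under taking subwords. Throughout Sections 2–5 we assume the hypotheses of the Theorem.

**Lemma 1.** $L(P)\subseteq L(Q)$.

*Proof.* The punctured sphere deformation retracts onto a graph with one vertex in each of its two faces and one edge across each side. No trajectory hits the same side twice in a row, so the bounce sequence of a closed geodesic is a cyclically reduced loop in this graph. Freely homotopic cyclically reduced loops agree up to a cyclic shift. Hence the bounce sequence of each periodic orbit of $P$ also occurs in $Q$. Every word of $L(P)$ is realized by an open set of initial conditions, and therefore, by (Per), by a periodic orbit. ∎

Let $\Omega$ be the space of sequences $w=w_1w_2\ldots$ whose initial words all lie in $L(Q)$, with the product topology. By Lemma 1, it contains every infinite forward bounce sequence of $P$. Put
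$$z_n(w)=S_{w_1}\cdots S_{w_n}(0).$$

**Lemma 2.** *There are a constant $c>0$ and a continuous map $\phi$ from $\Omega$ to the unit circle such that*
$$z_n(w)=|z_n(w)|\,\phi(w)+O(1),\qquad |z_n(w)|\ge cn-O(1).\tag{1}$$
*Moreover:*

* (a) *A trajectory in $Q$ whose first $n$ bounces are $w_1\ldots w_n$ has initial direction $\phi(w)+O(1/n)$.*
* (b) *If $iw\in\Omega$, then $\phi(iw)=s_i\phi(w)$.*
* (c) *If $v_n\ldots v_1w_1\ldots w_n\in L(Q)$ for all $n$, then $\phi(v)=-\phi(w)$.*

*Proof.* For some $\delta>0$, a piece of trajectory of length $\delta$ in $Q$ meets at most two sides, and if it meets two they share a vertex. Each of its chords then subtends the same positive angle at that vertex. After unfolding, these angles add up to less than $\pi$. Such a piece therefore has a bounded number of bounces. So for some $c>0$, the $n$th bounce of any trajectory occurs at a time $\tau\ge cn-O(1)$.

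Suppose a trajectory starts at $y\in Q$ in direction $u$, with first bounces $w_1\ldots w_n$. Unfolding gives $y+\tau u\in S_{w_1}\cdots S_{w_n}(Q)$, so $z_n(w)=\tau u+O(1)$. Thus (1) holds for this $n$ with $u$ in place of $\phi(w)$.

Choose trajectories realizing longer and longer initial words of $w$, and let $\phi(w)$ be a limit point of their initial directions. Then (1) holds for all $n$. Comparing it with the estimate for $u$ gives (a), and (a) implies continuity. For (b), apply (a) before and after the first bounce. For (c), apply (a) in both directions from a point between the bounces $v_1$ and $w_1$. ∎

## 3. The second table is rational

**Lemma 3.** *$Q$ is rational.*

*Proof.* Let sides $a$ and $b$ of $P$ meet at the vertex $p$ with angle $\alpha=\pi m/d$, where $m$ and $d$ are positive integers. The rotation $\rho=s_as_b$ turns through twice the corresponding angle of $Q$, up to sign. It suffices to show that $\rho^d=1$.

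Unfold $P$ around $p$ into a spiral staircase of copies $P_0,P_1,\dots$, glued alternately along sides $a,b,a,\dots$. The copy $P_j$ occupies the angles from $j\alpha$ to $(j+1)\alpha$ at $p$. Put $h_j=s_as_bs_a\cdots$, with $j$ factors.

For all but countably many $t>0$, the ray from $p$ at angle $t$ starts inside one copy $P_j$ and continues as an infinite billiard trajectory. Let $w(t)$ be its bounce sequence, and put
$$\psi(t)=h_j\,\phi(w(t)).$$
Since $w(t+2\alpha)=w(t)$ and $h_{j+2}=\rho h_j$, we have
$$\psi(t+2\alpha)=\rho\,\psi(t).$$

The rays at angles $t$ and $t+\pi$ form a straight line. Suppose they start in $P_j$ and $P_l$. Translate this line slightly off $p$, into the sector between them. The resulting trajectory follows $w(t)$ backwards, crosses the sides $i_1,\dots,i_{l-j}$ between $P_j$ and $P_l$, and then follows $w(t+\pi)$. If the translation is small enough, it follows both sequences for as many bounces as we wish. Lemma 1 and Lemma 2(b),(c) give
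$$-\phi(w(t))=s_{i_1}\cdots s_{i_{l-j}}\,\phi(w(t+\pi))=h_j^{-1}h_l\,\phi(w(t+\pi)).$$
That is, $\psi(t+\pi)=-\psi(t)$. For $t$ outside a countable set we conclude that
$$\rho^d\psi(t)=\psi(t+2d\alpha)=\psi(t+2m\pi)=\psi(t).$$
A plane rotation that fixes a unit vector is the identity. ∎

## 4. Directions correspond linearly

Both polygons are rational, so the pairs $(r_i,s_i)$ generate a finite group $G\subset O(2)\times O(2)$. For each $(g,h)\in G$ take a copy of $gP$. Glue its side $i$ by translation to side $i$ of the copy indexed by $(gr_i,hs_i)$. This gives a compact connected translation surface $X$. A line of direction $\theta$ on $X$ projects to a billiard trajectory in $P$, which has direction $g^{-1}\theta$ while the line is in copy $(g,h)$.

Triangulate $P$ by diagonals. Let $H:P\to\mathbb R^2$ be affine on each triangle, with $H(p_i)=q_i$. It need not be injective. At the point $\xi=gx$ of copy $(g,h)$, put $B(\xi)=h\,DH(x)\,g^{-1}$. Define the matrix
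$$A=\frac1{\operatorname{area}X}\int_X B=\frac1{\operatorname{area}X}\sum_{(g,h)\in G}h\Big(\int_P DH\Big)g^{-1}.$$
Reindexing the sum by left multiplication by $(r_i,s_i)$ gives
$$s_iA=Ar_i\quad\text{for all } i.\tag{2}$$

**Lemma 4.** *Let $\theta$ be regular for $X$. Let $w$ be the bounce sequence of an infinite trajectory that starts in the interior of $P$ with direction $\theta$. Then $A\theta$ is a positive multiple of $\phi(w)$. In particular, $A\neq0$.*

*Proof.* Consider the points $\xi\in X$, interior to some copy $(g,h)$, whose forward trajectory $(\xi_t)$ in direction $\theta$ misses the vertices. They form a set of full area. Let $w(\xi)$ be the sequence of side labels crossed.

On this set the function $\xi\mapsto h\,\phi(w(\xi))$ is continuous, because nearby points share long initial words. It is constant along trajectories by Lemma 2(b). By (Min) it is a constant $u$. Taking $\xi$ in copy $(1,1)$ shows that $u=\phi(w)$.

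Now fix any such $\xi$, in copy $(g,h)$, and write $v=w(\xi)$. Let $x(t)$ be the projection of $\xi_t$ to $P$, and let $n(t)$ count its bounces up to time $t$. The path
$$y(t)=h\,S_{v_1}\cdots S_{v_{n(t)}}H(x(t))$$
is continuous, since $S_i$ fixes the image of side $i$ under $H$. It is piecewise linear, and by the chain rule its velocity is $B(\xi_t)\theta$. Since $H$ is bounded, (1) gives
$$\int_0^T B(\xi_t)\theta\,dt=y(T)-y(0)=h\,z_{n(T)}(v)+O(1)=|z_{n(T)}(v)|\,u+O(1).$$
Also $n(T)\ge T/\operatorname{diam}P-1$. So $|z_{n(T)}(v)|\ge c'T-O(1)$, where $c'=c/\operatorname{diam}P$.

Average over $\xi$. The flow preserves area, so
$$T\,A\theta=m_T\,u+O(1),\qquad\text{with } m_T\ge c'T-O(1).$$
Divide by $T$ and let $T\to\infty$. ∎

## 5. From directions to vertices

**Lemma 5.** *If $q_aq_b$ is a side or an interior diagonal of $Q$, then $A(p_b-p_a)$ is a multiple of $q_b-q_a$.*

*Proof.* In the case of a side, take $b=a+1$. Let $I=\{a,a+1,\dots,b-1\}$. Call a chord of $P$ or $Q$ *outgoing* if it runs from a side in $I$ to a side not in $I$. An outgoing chord of $Q$ crosses the oriented segment $q_aq_b$ from right to left, or leaves it to the left if it is a side. So its direction $u$ satisfies
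$$\det(q_b-q_a,u)>0.\tag{3}$$

Let $\theta$ be regular with $\det(p_b-p_a,\theta)>0$. Choose a line $\ell$ of direction $\theta$ with $p_a$ on its left and $p_b$ on its right. By avoiding countably many lines, we may assume that $\ell$ misses the vertices and that each chord in $\ell\cap P$ continues as an infinite forward trajectory.

The counterclockwise boundary arc from $p_a$ to $p_b$ crosses $\ell$ once more from left to right than from right to left. The line $\ell$ enters $P$ at crossings of the first kind and leaves $P$ at crossings of the second kind. Thus more chords in $\ell\cap P$ start on a side in $I$ than end on one, and at least one of them is outgoing.

Let $i$ be the starting side of this chord and $w$ its subsequent bounce sequence. By Lemma 1, each word $iw_1\ldots w_n$ is realized in $Q$. The chord from $i$ to $w_1$ in such a realization satisfies (3). Letting $n\to\infty$, we obtain from Lemmas 2(a) and 4 that
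$$\det(q_b-q_a,A\theta)\ge0 .$$

Regular directions are dense. Hence the linear form $x\mapsto\det(q_b-q_a,Ax)$ is nonnegative on the half-plane $\det(p_b-p_a,x)\ge0$. It therefore vanishes on the boundary line, which contains $p_b-p_a$. ∎

**Proof of the Theorem.** Triangulate $Q$ by diagonals. For each edge $q_aq_b$ of the triangulation, Lemma 5 gives
$$A(p_b-p_a)=\lambda_{ab}(q_b-q_a).$$
Around a triangle, the left sides add up to zero. Every linear relation among the three cyclically oriented edge vectors of a triangle has equal coefficients. So the three numbers $\lambda_{ab}$ agree. The triangles are connected through shared edges, so all the $\lambda_{ab}$ equal one number $\lambda$.

Since $A\ne0$, we have $\lambda\neq0$. Replacing $A$ by $A/\lambda$ preserves (2) and gives
$$A(p_{i+1}-p_i)=q_{i+1}-q_i\quad\text{for all } i.\tag{4}$$
Thus $A$ is invertible, and $x\mapsto q_1+A(x-p_1)$ takes each $p_i$ to $q_i$ and $P$ onto $Q$.

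By (2), the matrix $A^{\mathsf T}A$ commutes with every $r_i$. So every side vector of $P$ is an eigenvector of $A^{\mathsf T}A$. If $A^{\mathsf T}A$ is scalar, then $A$ is a similarity. Otherwise $A^{\mathsf T}A$ has exactly two eigenlines, and they are perpendicular. Then every angle of $P$ is $\pi/2$ or $3\pi/2$, and the polar decomposition writes $A$ as a stretch along these lines followed by an isometry. ∎

Conversely, a map as in the Theorem respects the law of reflection. It takes trajectories to trajectories, so $D(P)=D(Q)$.

## Appendix. A single generic orbit

Let $P$ be rational and let $\Gamma=\langle r_1,\dots,r_k\rangle$. Let $X_P$ be the usual unfolding, glued from the copies $gP$ with $g\in\Gamma$. As in [4], a bi-infinite trajectory is *generic* if its direction is regular for $X_P$ and the return map to the edges in that direction is uniquely ergodic.

**Proposition.** *Suppose a generic trajectory $\gamma$ in $P$ has the same forward bounce sequence as a trajectory $\gamma'$ in the $k$-gon $Q$. Then the conclusion of the Theorem holds.*

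*Proof.* Let $\theta$ and $\theta'$ be the initial directions. Put $e_i=p_{i+1}-p_i$ and $f_i=q_{i+1}-q_i$.

*The surfaces.* By (Min), every word realized in $P$ with direction in $\pm\Gamma\theta$ occurs in $\gamma$, forwards or backwards. It therefore lies in $L(Q)$. The proof of Lemma 3 uses only such words if the ray at angle $t$ has direction $\theta$ in the staircase. So $Q$ is rational.

Form $G$ and $X$ as in Section 4, and glue a surface $Y$ in the same way from the copies $hQ$. Started in copy $(1,1)$, the trajectories $\gamma$ and $\gamma'$ lift to lines in $X$ and $Y$ that cross corresponding edges in the same sense. The first line is dense. Hence, for all $i$ and all $(g,h)\in G$, the numbers $\det(e_i,g^{-1}\theta)$ and $\det(f_i,h^{-1}\theta')$ are nonzero and have the same sign.

If $(1,h)\in G$, then $h$ is a rotation of finite order and all the vectors $h^j\theta'$ lie in one open half-plane. This forces $h=1$. Therefore $X=X_P$.

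*The words.* Code lines of direction $\theta$ in $X$, and of direction $\theta'$ in $Y$, by the edges they cross. The two surfaces have the same number $E$ of edges and the same total cone angle $|G|(k-2)\pi$. So they have the same number $R$ of rays that run into vertices in the given direction.

The last $n$ edge crossings of these rays cut the edges into at most $E+nR$ intervals, on each of which the word of length $n+1$ is constant. In $X$ there are exactly $E+nR$ intervals, because $\theta$ is regular. Distinct intervals carry distinct words, because two parallel chords with the same end sides bound a trapezoid inside a simply connected polygon. All these words occur in $\gamma$, hence in $\gamma'$. Thus $X$ and $Y$ have the same words and define the same one-sided subshift $\Sigma$.

*The measures.* The cut points in $X$ become dense as $n\to\infty$. So, outside countable sets, coding is a bijection between the union of the edges of $X$ and $\Sigma$. There is no periodic sequence in $\Sigma$: the return map along its period would be a translation that can be iterated arbitrarily often within an edge, hence the identity, contrary to (Min). Invariant measures on $\Sigma$ therefore have no atoms, and $\Sigma$ is uniquely ergodic.

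Transverse length on $X$ and on $Y$ gives two invariant measures on $\Sigma$, which must be proportional. Evaluating them on single edges gives a constant $\kappa>0$ with
$$\det(f_i,h^{-1}\theta')=\kappa\det(e_i,g^{-1}\theta)\qquad\text{for all } i \text{ and all }(g,h)\in G.$$

*The map.* The vectors $h^{-1}\theta'$ span the plane. Otherwise every side of $Q$ would be parallel or perpendicular to $\theta'$, and some side would be parallel, which was excluded above. Solving two independent equations gives $f_i=Ae_i$ for one linear map $A$, which is (4). Since the $e_i$ span the plane,
$$\det(Ax,h^{-1}\theta')=\kappa\det(x,g^{-1}\theta)\qquad\text{for all } x \text{ and all } (g,h)\in G.$$
These equations determine $A$. Replacing $(g,h)$ by $(gr_i,hs_i)$ and $x$ by $r_ix$ shows that $s_iAr_i$ satisfies them too. This gives (2), and the proof ends as in Section 5. ∎

Theorem 5.3 of [4] states that, for rational $P$ and suitable labels, the following are equivalent. In (ii)–(iv), $\gamma$ is some generic trajectory in $P$ and $\gamma'$ is some trajectory in $Q$.

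* (i) $D(P)=D(Q)$.
* (ii) The bounce points of $\gamma$ and $\gamma'$ are dense in the boundaries and have the same cyclic order.
* (iii) The bounce points are dense and the bounce sequences agree.
* (iv) The trajectories are not periodic and the bounce sequences agree.
* (v) The conclusion of the Theorem holds.

We have proved (i)⇔(v) and (iv)⇒(v), and (iii)⇒(iv) is immediate. Statement (v) implies (ii) because generic trajectories exist [10]. The remaining implication, (ii)⇒(iii), is an earlier result [3, Theorem 8.2], which we do not reprove.
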